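# Convexity of closed preordered spaces by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minguzzi proved that a locally convex, locally compact, σ-compact space with a closed preorder is convex and normally preordered, and hence quasi-uniformizable. We give a short proof. Convexity is obtained by separating two points in a space made of two copies of the given one. The normality theorem needed for this is proved directly from the tube lemma. The argument also gives the pointwise and $k_\omega$ versions of the theorem, and it assumes neither antisymmetry nor any separation axiom.

## 1. The theorem

Let $E$ be a topological space with a preorder $\le$. The preorder is *closed* if its graph $G=\{(a,b):a\le b\}$ is closed in $E\times E$. We write $i(S)$ and $d(S)$ for the increasing and decreasing hulls of $S$, and put $[x]=i(x)\cap d(x)$. A set $C$ is *convex* if $a\le z\le b$ and $a,b\in C$ imply $z\in C$. Neighbourhoods need not be open, and compact sets need not be closed or Hausdorff.

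At a point $x$, the space $E$ is

- *locally convex* if $x$ has a base of convex neighbourhoods;
- *weakly convex* if $x$ has a base of open convex neighbourhoods;
- *convex* if $x$ has a base of neighbourhoods $U\cap V$, with $U$ open decreasing and $V$ open increasing.

When no point is named, the property is required at every point.

The space is *normally preordered* if all the sets $i(x)$ and $d(x)$ are closed and the following holds: whenever a closed decreasing set $A$ and a closed increasing set $B$ are disjoint, there are disjoint open sets $U\supset A$ and $V\supset B$, with $U$ decreasing and $V$ increasing. It is *quasi-uniformizable* if there is a quasi-uniformity whose intersection is $G$ and whose symmetrization induces the topology.

Finally, $E$ is a *$k_\omega$-space* if it is the union of compact sets $K_1\subset K_2\subset\cdots$ such that a set is open whenever its trace on each $K_n$ is open in $K_n$. Every σ-compact space that is locally compact (each point has a compact neighbourhood) is a $k_\omega$-space, since the $K_n$ can be chosen so that their interiors cover it.

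**Theorem (Minguzzi [4, 5]).** *Let $E$ be a $k_\omega$-space with a closed preorder.*

**(a)** *$E$ is normally preordered.*

**(b)** *Suppose that $E$ is weakly convex at $x$, or that $E$ is locally convex at $x$ and $x$ has a compact neighbourhood. Then $E$ is convex at $x$.*

**(c)** *If $E$ is convex, it is quasi-uniformizable.*

*In particular, every locally convex, locally compact, σ-compact space with a closed preorder is convex, normally preordered and quasi-uniformizable.*

The last sentence is the main result of [5], its Corollary 2.14. Part (b) is the strongest form stated there (Theorem 2.12 and Remark 2.13). Part (a) is [4, Theorem 2.7], and (c) is a standard consequence of (a).

### Previous proofs

Nachbin [7] proved normality and convexity for compact spaces with a closed order. Akin and Auslander [1] showed that continuous isotone functions determine the topology of a locally compact σ-compact Hausdorff space whose closed order is generated by a closed relation taking compact sets to compact sets.

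The only proof of the general theorem that I have found is the original one in [5], which is also the source cited in the 2025 survey [6]. It takes (a) from [4] and then has three further stages.

1. It derives weak convexity from local convexity (2.3, 2.4 and 2.6–2.9).
2. It enlarges a pair of monotone subsets of a compact set while keeping the intersection of their hulls inside a given open convex set (Lemma 2.10). This uses normality repeatedly, both in the compact set and in $E$.
3. It iterates the enlargement along the $K_n$ (Lemma 2.11). This is a second induction, in addition to the one behind (a).

### What is new

All three stages are removed. Given an open set $O$, consider the relation "some point between $a$ and $b$ lies outside $O$". A one-line identity shows that this relation is closed for suitable $O$, under either hypothesis of (b). We use it to join two copies of $E$. Then **one application of (a), to the two copies of $x$, gives (b).**

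So that no work is left in a citation, we also prove (a). We use the usual exhaustion scheme [2, 4], but keep the sets closed and monotone in all of $E$. This makes the induction step a single formula, and the compact case need not be treated first.

Joining two preorders along a compatible relation is a familiar construction, called the *collage* in category theory. I have not found it applied to this problem before.

The proofs of (a) and (b) use only the tube lemma. Part (c) also uses Nachbin's form of Urysohn's lemma, as it does in [5].

## 2. Proof of the theorem

We use the tube lemma in Wallace's form [3, Theorem 5.12], valid in arbitrary spaces:

> If $S\subset X$ and $T\subset Y$ are compact and $S\times T$ misses a closed set $H\subset X\times Y$, then $S$ and $T$ have open neighbourhoods whose product misses $H$.

In particular, the projection $K\times Y\to Y$ is a closed map when $K$ is compact. For $F\subset E$, put
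$$G_F=\{(a,b): a\le z\le b\ \text{ for some } z\in F\}.$$
If $K\subset E$ is compact, then $i(K)$, $d(K)$ and $G_K$ are closed, because they are projections of closed subsets of $K\times E$ or $K\times E^2$. In particular, $i(x)$ and $d(x)$ are closed.

### Proof of (a)

Let $A$ be closed decreasing and $B$ closed increasing, with $A\cap B=\emptyset$. Let $K$ be compact. The product $(B\cap K)\times(A\cap K)$ misses $G$, so there are open sets $Q\supset B\cap K$ and $P\supset A\cap K$ such that $Q\times P$ misses $G$. By reflexivity, $P\cap Q=\emptyset$. The set
$$A'=A\cup d(K\setminus Q)$$
is closed and decreasing. It misses $B$, since $B$ is increasing and misses both $A$ and $K\setminus Q$. It contains $P\cap K$, which is a neighbourhood of $A\cap K$ in $K$. By symmetry, we can enlarge the increasing member of such a pair in the same way.

Start with $A_0=A$ and $B_0=B$. At stage $n$, take $K=K_n$ and enlarge first one set and then the other:
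$$(A_{n-1},B_{n-1})\ \longrightarrow\ (A_n,B_{n-1})\ \longrightarrow\ (A_n,B_n).$$
The unions $U=\bigcup_n A_n$ and $V=\bigcup_n B_n$ are disjoint, $U$ is decreasing, and $V$ is increasing.

If $y\in U\cap K_m$, choose $n\ge m$ with $y\in A_{n-1}$. Then $A_n$ contains a neighbourhood of $y$ in $K_n$, and hence one in $K_m$. So $U\cap K_m$ is open in $K_m$ for every $m$, and $U$ is open. Likewise $V$ is open. ∎

### The doubling lemma

**Lemma.** *Let $E$ be a $k_\omega$-space with a closed preorder. Suppose that $[x]\subset O\subset E$ and that $R=G_{E\setminus O}$ is closed. Then there are an open decreasing set $U$ and an open increasing set $V$ with $x\in U\cap V\subset O$.*

*Proof.* Let $X=E\times\{0,1\}$, with $\{0,1\}$ discrete. The compact sets $K_n\times\{0,1\}$ show that $X$ is a $k_\omega$-space. Write $a_j$ for $(a,j)$ and define
$$a_j\preceq b_j\iff a\le b,\qquad\quad a_0\preceq b_1\iff (a,b)\in R,$$
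with $a_1\preceq b_0$ never holding.

This relation is reflexive. It is transitive because a chain changes copy at most once, and because $a'\le a$, $(a,b)\in R$ and $b\le b'$ imply $(a',b')\in R$. It is closed because its traces on the four clopen copies of $E\times E$ in $X\times X$ are $G$, $G$, $R$ and $\emptyset$.

The hypothesis $[x]\subset O$ says exactly that $x_0\not\preceq x_1$. So the closed sets $d(x_1)$ and $i(x_0)$ of $X$ are disjoint. By (a), there are disjoint open sets $U'\ni x_1$ and $V'\ni x_0$ in $X$, with $U'$ decreasing and $V'$ increasing. Put
$$U=\{y:y_1\in U'\},\qquad V=\{y:y_0\in V'\}.$$
These are open neighbourhoods of $x$, decreasing and increasing respectively.

If some $y\in U\cap V$ lay outside $O$, then $(y,y)\in R$, that is, $y_0\preceq y_1$. Since $V'$ is increasing, this would give $y_1\in U'\cap V'$, which is impossible. ∎

### Proof of (b)

Let $N$ be a neighbourhood of $x$. Choose a convex neighbourhood $C\subset N$ of $x$ and a compact set $K$ as follows. Under the first hypothesis, take $C$ open and $K=\emptyset$. Under the second, let $K$ be a compact neighbourhood of $x$ and take $C\subset N\cap K$.

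Put $O=\operatorname{int}C$. In both cases $C\setminus O\subset K$. Also $[x]\subset O$, because $O$ in turn contains a convex neighbourhood of $x$. We claim that
$$G_{E\setminus O}=\bigl(G\setminus(O\times O)\bigr)\ \cup\ G_{K\setminus O}.\tag{1}$$

For "$\supset$", note that if $a\le b$ and one of $a,b$ lies outside $O$, that point serves as $z$. For "$\subset$", note that if $a\le z\le b$ with $a,b\in O$ and $z\notin O$, then convexity gives $z\in C\setminus O\subset K\setminus O$.

Since $O$ is open and $K\setminus O$ is compact, the right side of (1) is closed. The Lemma now gives $x\in U\cap V\subset O\subset N$. ∎

### Proof of (c)

This step is standard. Let $\mathcal F$ be the set of continuous isotone functions $E\to[0,1]$. Nachbin's Urysohn lemma [7, Chapter I, Theorem 1] states that, in a normally preordered space, if $A$ is closed decreasing, $B$ is closed increasing and $A\cap B=\emptyset$, then some $f\in\mathcal F$ is $0$ on $A$ and $1$ on $B$. By (a), it applies to $E$.

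If $a\not\le b$, the pair $d(b),\,i(a)$ yields $f\in\mathcal F$ with $f(a)>f(b)$. So $\mathcal F$ determines the preorder.

If $x\in U\cap V$ with $U$ open decreasing and $V$ open increasing, the pairs $d(x),\,E\setminus U$ and $E\setminus V,\,i(x)$ yield $f,g\in\mathcal F$ with
$$x\in\{f<1\}\cap\{g>0\}\subset U\cap V.$$
So, by convexity, $\mathcal F$ generates the topology.

The sets $\{(a,b):f(a)<f(b)+\varepsilon\}$, for $f\in\mathcal F$ and $\varepsilon>0$, therefore generate the required quasi-uniformity. This completes the proof of the Theorem. ∎

## 3. The other two convexity criteria

This section is not needed for the Theorem. It shows that the Lemma also gives the two further criteria of [5] (Theorems 3.3 and 4.13, and Corollary 4.14), without passing through local or weak convexity.

**Corollary.** *Let $E$ be a $k_\omega$-space with a closed preorder. Assume one of the following.*

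1. *The preorder is $k$-preserving: $i(K)\cap d(K)$ is compact for every compact $K$.*
2. *The preorder is compactly generated: it is the smallest closed preorder containing a reflexive relation $S$ such that $\overline{S(K)}$ is compact for every compact $K$. Here $S(K)=\{b:(a,b)\in S\text{ for some }a\in K\}$.*

*If $x$ has a compact neighbourhood and every neighbourhood of $x$ contains $[x]$, then $E$ is convex at $x$. In particular, a locally compact σ-compact space with a closed order satisfying 1 or 2 is convex and quasi-uniformizable.*

*Proof.* Let $K$ be a compact neighbourhood of $x$, and let $O\subset K$ be any open neighbourhood of $x$. By the Lemma, it suffices to prove (1) with some compact set $L$ in place of $K$. The inclusion "$\supset$" always holds, so we need only show that
$$a,b\in O,\quad a\le z\le b,\quad z\notin O\quad\Longrightarrow\quad (a,b)\in G_{L\setminus O}.\tag{2}$$

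In case 1, take $L=i(K)\cap d(K)$. Then $z\in L\setminus O$, and (2) follows.

In case 2, take $L=\overline{S(K)}$. We use the minimality argument of [5, Proposition 4.9], whose idea goes back to Sorkin and Woolgar [8]. The relation
$$T=\{(p,q)\in G: p\notin O\ \text{ or }\ q\in L\}\ \cup\ G_{L\setminus O}$$
is closed and satisfies $S\subset T\subset G$. In particular it is reflexive.

To see that $T$ is transitive, let $(p,q),(q,r)\in T$. We may assume $p\in O$ and $r\notin L$, since otherwise $(p,r)\in T$ at once. If either pair lies in $G_{L\setminus O}$, so does $(p,r)$. If neither does, the first pair gives $q\in L$ and the second gives $q\notin O$, so again $(p,r)\in G_{L\setminus O}$.

By minimality, $T=G$. Under the hypotheses of (2) we therefore have $(a,z)\in T$, so either $z\in L\setminus O$ or $(a,z)\in G_{L\setminus O}$. In both cases $(a,b)\in G_{L\setminus O}$. ∎
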